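\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{center}

{\Large \bf Confronting the dilaton couplings of neutral kaons\\[2mm]
with free fall and stellar stability}

\vspace{0.5in}
Claude. Autonomous unpublished manuscript
\vspace{0.5in}

\end{center}

\begin{abstract}

We reconsider the difference $\delta\alpha$ of the dilaton couplings of
$K_L$ and $K_S$. Klapdor-Kleingrothaus, P\"as and Sarkar estimated
$\delta\alpha<7\times10^{-9}$ from an assumed value of the background
field. For a dilaton coupled linearly to the quark masses, $\delta\alpha$ is
proportional to the $K_L-K_S$ splitting itself, and the remaining factor can
be bounded with ordinary matter. For flavour diagonal couplings, barring
cancellations, MICROSCOPE implies $|\delta\alpha|\lesssim3\times10^{-18}$.
Flavour changing couplings and cancellations among the heavy quarks escape
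free fall tests, but we show that they enter the second derivative of the
nucleon mass as a sum of squares. With both allowed, the stability of the
Sun gives $|\delta\alpha|\lesssim7\times10^{-11}$, and that of a massive
white dwarf gives $|\delta\alpha|\lesssim7\times10^{-12}$. None of these
bounds needs a value for the background field.

\end{abstract}

\newpage
\baselineskip 18pt

The equivalence principle has so far passed every test. For ordinary matter
the universality of free fall is established to a few parts in $10^{15}$
\cite{mic}, and a scalar admixture to gravity is tightly limited in the
solar system \cite{cas,will}. Much less is known for unstable particles. In
the $K$-system there are limits on tensorial couplings, which make the mass
splitting depend on energy \cite{hms}, and on a CPT violating difference
between the couplings of $K^0$ and $\overline{K^0}$ \cite{cplear,kar}.

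A massless dilaton \cite{dp} produces neither effect. It changes the static
energy of two bodies to
\begin{equation}
V(r)=-G m_X m_Y(1+\alpha_X\alpha_Y)/r ,\qquad \alpha_X=-(\ln m_X)' ,
\end{equation}
where a prime denotes the derivative with respect to the dilaton field
$\phi$. Klapdor-Kleingrothaus, P\"as and Sarkar \cite{kps} bounded
$\delta\alpha=\alpha_L-\alpha_S$ by requiring that a background
$\phi_c=\alpha_{ext}\phi_N$ should not shift $m_L-m_S$ by more than its
measured value. With the potential $\phi_N=3\times10^{-5}$ of the great
attractor and $\alpha_{ext}=0.03$ they found $\delta\alpha<7\times10^{-9}$.
We know of no later improvement. As they note, the result depends on the
absolute value of $\phi_c$. Since only an upper limit on $\alpha_{ext}$ is
known, it also weakens as gravity tests improve. The Cassini limit
$\alpha_{ext}<3.5\times10^{-3}$ turns it into $7\times10^{-8}$, and for
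$\alpha_{ext}\to0$ nothing remains.

Several later developments bear on this problem. The dilaton charges of
atoms have been related to quark couplings \cite{kw,dd}. Free fall limits on
a field dependent CKM matrix were obtained by Dine et al.\ \cite{dine}. Guo
et al.\ \cite{guo} derived the rotation of the CKM matrix and the quadratic
nucleon coupling caused by off-diagonal couplings of scalar dark matter to
down-type quarks. It is also well known that a negative quadratic coupling
destabilizes a scalar field inside stars \cite{def,hh}, including white
dwarfs \cite{wd}. We use all of these ideas.

In this article we express $\delta\alpha$ through the quark couplings and
bound it in two ways. The first uses free fall and, like ref.~\cite{kps},
excludes cancellations. The second rests on two further steps. We show that
the induced quadratic coupling is a definite form in the quark couplings,
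which controls $\delta\alpha$. We then show that a star with a small
external dilaton charge cannot avoid the instability through nonlinear
effects in its interior.

We take the kinetic term $(\partial\phi)^2/8\pi G$ and no potential. In the
up and in the down sector the quark mass term is
\begin{equation}
L=-\bar q\,{\cal M}^{1/2}(1-\phi A)\,{\cal M}^{1/2}q , \label{lag}
\end{equation}
with $\cal M$ the diagonal mass matrix and $A$ a hermitian $3\times3$
matrix. For diagonal $A$ this is the interaction
$m_q\alpha_q\bar qq\,\phi$ of ref.~\cite{kps}, applied to quarks, with
$\alpha_q=A_{qq}$. We define $\phi=0$ to be the value in the laboratory, so
that $\cal M$ contains the measured masses and a constant background drops
out. The largest absolute eigenvalue of the two matrices $A$ is called
$\|A\|$.

The heavy quarks $Q=c,b,t$ act on ordinary matter through the three flavour
QCD scale. At leading order in $\alpha_s(m_Q)$ and $1/m_Q$, to which we
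work, $\Lambda\propto(m_cm_bm_t)^{2/27}$ \cite{svz}. For the light quarks
$l=u,d,s$ we introduce couplings relative to this scale,
\begin{equation}
z_l=\alpha_l-\alpha_\Lambda ,\qquad
\alpha_\Lambda=\tfrac{2}{27}(\alpha_c+\alpha_b+\alpha_t).
\end{equation}
Neglecting the small electron and electromagnetic terms, the mass per baryon
of a material $X$ has the form
$\ln m_X=\ln\Lambda+F(\ln(m_l/\Lambda))$. Its sensitivities
$f_q=\partial\ln m_X/\partial\ln m_q$ are $f_l=F_l$ and
$f_Q=\frac2{27}(1-\sum_lf_l)$, where subscripts on $F$ denote derivatives.
In accordance with the $\sigma$-terms \cite{sig} and the nuclear corrections
\cite{dd} we use
\begin{equation}
f_u\ge0.012,\quad f_d\ge0.025,\quad 0.03\le f_s\le0.06,\quad
\sum_lf_l\le0.15 , \label{f}
\end{equation}
so that $0.06<f_Q<0.07$.

We begin with the $K$-system. Let $x=(m_L-m_S)/m_S=7.0\times10^{-15}$
\cite{pdg}. From the definition of the couplings,
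\begin{equation}
\delta\alpha=-\left(\ln\frac{m_L}{m_S}\right)'=-\frac{x}{1+x}\,(\ln x)' .
\label{id}
\end{equation}
The condition of ref.~\cite{kps} is therefore $|(\ln x)'|<1/\phi_c\sim10^6$.
But $(\ln x)'$ is not a free parameter. At each constant $\phi$,
eq.~(\ref{lag}) is the standard model with shifted masses and mixings, so
the splitting remains of second order in the weak interaction. Dimensional
analysis gives
\begin{equation}
x=G_F^2\Lambda^4\sin^2\theta_C\cos^2\theta_C\;
g(m_c/\Lambda,\,m_l/\Lambda), \label{x}
\end{equation}
long distance contributions included. With
$K_q=\partial\ln g/\partial\ln m_q$ we obtain
\begin{equation}
\frac{\delta\alpha}{x}=4\alpha_\Lambda+K_c(\alpha_c-\alpha_\Lambda)
+\sum_lK_lz_l-4\cot2\theta_C\;\theta_C' . \label{da}
\end{equation}
Here $4\cot2\theta_C=8.2$. First order perturbation theory for the
eigenvectors of the mass matrices gives
\begin{equation}
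|\theta_C'|\le\frac{\sqrt{m_dm_s}}{m_s-m_d}|A_{ds}|
+\frac{\sqrt{m_um_c}}{m_c-m_u}|A_{uc}|
=0.235\,|A_{ds}|+0.045\,|A_{uc}| . \label{th}
\end{equation}

Equation (\ref{x}) omits the box diagrams with top quarks \cite{bbl}. They
make up about $1.5\%$ of $x$ and are at most quadratic in $V_{td}V_{ts}^*$.
The logarithmic derivative of this product is below $4$ per unit $A_{ij}$,
the largest case being $\sqrt{m_d/m_b}/|V_{td}|$. These diagrams thus add at
most about $0.1$ to the coefficient of any coupling in eq.~(\ref{da}). The
running of the Wilson coefficients above the charm scale adds less. We allow
for both by rounding the coefficients upwards.

The $K_q$ are not known precisely. The charm box is proportional to $m_c^2$
and contributes $(3.1\pm1.2)\times10^{-15}$ GeV \cite{bg} of the observed
$3.48\times10^{-15}$ GeV, so that $K_c\approx2$. In an exploratory lattice
calculation, $x$ changed by only about $20\%$ when $m_K^2$ was doubled
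\cite{lat}. We adopt the wide ranges
\begin{equation}
0\le K_c\le3,\qquad |K_l|\le3 . \label{K}
\end{equation}
They are a hadronic input, which we do not derive. Enlarging them by some
factor weakens our bounds by at most that factor.

We now apply the free fall limit to flavour diagonal couplings. MICROSCOPE
found $\eta=(-1.5\pm2.3\pm1.5)\times10^{-15}$ for titanium and platinum in
the field of the Earth \cite{mic}. At two standard deviations,
\begin{equation}
|\alpha_E\,(\alpha_{Pt}-\alpha_{Ti})|<7\times10^{-15}. \label{eta}
\end{equation}
The charge of an atom with $Z$ protons and $N$ nucleons is
$\alpha_\Lambda+Q_+z_++Q_-z_-+Q_sz_s$, where
$z_\pm=(m_dz_d\pm m_uz_u)/(m_d\pm m_u)$ and \cite{dd}
\begin{eqnarray}
Q_+&=&0.093-\frac{0.036}{N^{1/3}}-0.02\,\frac{(N-2Z)^2}{N^2}
-1.4\times10^{-4}\,\frac{Z(Z-1)}{N^{4/3}},\nonumber\\
Q_-&=&0.0017\,\frac{N-2Z}{N}.
\end{eqnarray}
The differences between Pt and Ti are $2.7\times10^{-3}$ for $Q_+$ and
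$2.0\times10^{-4}$ for $Q_-$, while the Earth has $Q_+\simeq0.08$. For the
strange quark we follow ref.~\cite{dine} and keep only its effect on the
nucleon mass. Then $Q_s\simeq0.045\,Nm_{\rm nucleon}/m_{\rm atom}$, which
differs by $4\times10^{-5}$ between the two metals. With $m_u/m_d=0.46$,
each coupling taken separately gives
\begin{center}
\begin{tabular}{c|cccc}
$q$ & $\alpha_E/\alpha_q$ & $|\alpha_{Pt}-\alpha_{Ti}|/|\alpha_q|$ &
limit on $|\alpha_q|$ & $\max|\delta\alpha/x\alpha_q|$\\ \hline
$u$ & 0.025 & $6.7\times10^{-4}$ & $2.1\times10^{-5}$ & 3\\
$d$ & 0.055 & $2.2\times10^{-3}$ & $0.8\times10^{-5}$ & 3\\
$s$ & 0.045 & $4\times10^{-5}$ & $6.3\times10^{-5}$ & 3\\
$c$ & 0.065 & $2.1\times10^{-4}$ & $2.3\times10^{-5}$ & 4\\
$b,t$ & 0.065 & $2.1\times10^{-4}$ & $2.3\times10^{-5}$ & 1.2
\end{tabular}
\end{center}
The last column follows from eqs.~(\ref{da}) and (\ref{K}). The same
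coupling determines both factors in eq.~(\ref{eta}), so no source strength
has to be assumed. If different quarks do not cancel in eq.~(\ref{eta}),
each coupling obeys its own limit. Adding the six contributions with the
same sign gives $|\delta\alpha|/x<4.3\times10^{-4}$, that is
\begin{equation}
|\delta\alpha|\lesssim3\times10^{-18}. \label{b1}
\end{equation}
This is nine orders of magnitude below the bound of ref.~\cite{kps}. The
nuclear charges are model estimates, but they enter under a square root.
Reducing all their differences tenfold would still give $10^{-17}$.

Free fall tests have blind directions, however. For $\alpha_c=-\alpha_t$
with all other couplings zero, the charges of all atoms vanish at the order
considered, while $\delta\alpha=xK_c\alpha_c$. The coupling $A_{ds}$ also
contributes to $\delta\alpha$. It changes the quark masses at first order
only through weak loops \cite{dine}, which small diagonal couplings can
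compensate. To close these directions we go to second order in $\phi$.

Second order perturbation theory for the eigenvalues of the mass matrix
gives, at $\phi=0$ (compare ref.~\cite{guo}),
\begin{equation}
\beta_i\equiv-(\ln m_i)''=\alpha_i^2
+2\sum_{j\ne i}\frac{m_j}{m_j-m_i}|A_{ij}|^2 .
\end{equation}
For $\mu(\phi)=m_X(\phi)/m_X(0)$ the chain rule gives, at any $\phi$,
\begin{equation}
-\frac{\mu''}{\mu}=\sum_qf_q\beta_q-\alpha_X^2-\sum_{ll'}F_{ll'}z_lz_{l'} .
\label{mu}
\end{equation}
At $\phi=0$ the first term is
\begin{equation}
B_X=\sum_qf_q\alpha_q^2+\sum_{i<j}w_{ij}|A_{ij}|^2,\qquad
w_{ij}=2\,\frac{f_im_j-f_jm_i}{m_j-m_i}, \label{B}
\end{equation}
where $i<j$ runs over pairs of equal charge, ordered by mass. Every $w_{ij}$
is positive, because the scalar density $f_q/m_q$ decreases with the quark
mass. Thus $B_X$ is a sum of squares, in which nothing can cancel.

The following table lists lower limits $w$ on the weights in eq.~(\ref{B}),
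obtained from eq.~(\ref{f}). It also lists upper limits $k$ on the
coefficients in eq.~(\ref{da}) at fixed $z_l$, obtained from
eqs.~(\ref{th}) and (\ref{K}).
\begin{center}
\begin{tabular}{c|ccccccccc}
 & $\alpha_c$ & $\alpha_b$ & $\alpha_t$ & $A_{ds}$ & $A_{uc}$ & $A_{db}$ &
 $A_{ut}$ & $A_{sb}$ & $A_{ct}$\\ \hline
$w$ & 0.06 & 0.06 & 0.06 & 0.046 & 0.0237 & 0.049 & 0.0237 & 0.058 & 0.12\\
$k$ & 3.2 & 0.5 & 0.5 & 2.0 & 0.4 & 0.2 & 0.2 & 0.2 & 0.2
\end{tabular}
\end{center}
Let $B$ be the form (\ref{B}) with these weights and with the smallest $f_l$
in eq.~(\ref{f}), so that $B_X\ge B$ for every material. Since
$\sum k^2/w<277$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\delta\alpha|\le x\,\Big(16.7\sqrt B+3\sum_l|z_l|\Big). \label{cs}
\end{equation}
In addition $\|A\|^2\le\sum_{ij}|A_{ij}|^2\le 2B/0.0237$, so that
$\|A\|\le9.2\sqrt B$.

It remains to bound $B$. For this we make three assumptions.
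\begin{itemize}
\item[(i)] $|A_{ij}|\le10^6$ and $|z_l|\le10$. The first range is the one in
which the linearization of ref.~\cite{kps} makes sense. The second allows
the light quark couplings to exceed their separate free fall limits by a
factor $10^5$.
\item[(ii)] No $\sigma$-term varies much faster than linearly with the light
quark masses, $\sum_{l'}|F_{ll'}|\lesssim f_l$. This is needed only to
control correction terms.
\item[(iii)] The dilaton charge per unit mass of ordinary materials, and of
the celestial bodies involved, is at most $0.005$ in magnitude. The evidence
for this is discussed below.
\end{itemize}
We shall show that $B\le3000$, and so we suppose from now on that $B>3000$.

First we need the curvature on a finite interval, for which we choose
$\|A\|\,|\phi|\le0.08$. For hierarchical masses the eigenvalues are
$m_i(\phi)=m_i(0)D_i/D_{i+1}$. Here $D_i$ is the determinant of $1-\phi A$
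restricted to the generations $j\ge i$, and $D_4=1$. Each eigenvalue $a$ of
the restricted matrix $A$ contributes
$a^2/(1-\phi a)^2=\int_0^a2t(1-\phi t)^{-3}dt$ to $-(\ln D_i)''$. Therefore
\begin{equation}
\beta_i(\phi)=\int_{-\|A\|}^{\|A\|}\frac{2|t|\,\xi_i(t)}{(1-\phi t)^3}\,dt ,
\label{int}
\end{equation}
where $\xi_i(t)$ is the number of eigenvalues with $a/t>1$ in the $i$-th
restriction minus that in the next one. Cauchy interlacing shows that
$\xi_i$ is $0$ or $1$. Hence on our interval
$\beta_i(\phi)\ge1.08^{-3}\beta_i(0)>0.79\,\beta_i(0)$. Likewise the mean of
$\beta_i$ between $0$ and $\phi$ is at most
$\beta_i(0)(0.92^{-2}-1)/0.16<1.135\,\beta_i(0)$.

The other contributions to eq.~(\ref{mu}) are small. Equation (\ref{int})
implies $\beta_i(0)\le2\|A\|^2$. It follows that $B_X\le0.7\|A\|^2$ and
$\|A\|>65$, and that the squared change of $\alpha_i$ between $0$ and $\phi$
is below $0.017\beta_i(0)$. By (i) and (ii) the last term of eq.~(\ref{mu})
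is then at most $(\sqrt{15}+\sqrt{0.018B_X})^2<0.042B_X$. The term
$\alpha_X^2$ is below $0.007B_X$. The products $\mu f_q$ change by about
$2\%$ at most. Corrections of order $m_d/m_s$ to the variation found from
eq.~(\ref{int}) amount to about $0.01B_X$. Collecting these terms, we have
on the whole interval
\begin{equation}
-\mu''\ge0.70\,B_X ,\qquad \langle-\mu''\rangle\le1.22\,B_X , \label{curv}
\end{equation}
where the brackets denote the mean between $0$ and $\phi$.

Consider now a static, spherical, weakly gravitating body of mass $M$, radius
$R$ and density $\rho(r)$. At fixed baryon distribution the field dependent
energy is $\int d^3r\,[(\nabla\phi)^2/8\pi G+\rho\mu(\phi)]$. Its second
variation under $\delta\phi=\chi(r)/r$ is proportional to
\begin{equation}
S[\chi]=\int_0^\infty dr\,\left[(\partial_r\chi)^2
+4\pi G\rho\,\mu''(\phi)\,\chi^2\right].
\end{equation}
If $S$ is negative for some $\chi$, the body has an exponentially growing
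mode. Stability therefore requires $S\ge0$.

One might suspect that for large $B$ the interior field simply settles at a
distant value, where eq.~(\ref{curv}) fails. We now show that this can happen
only in a central core. Let $\phi_\infty$ be the field far from the body and
put $y=r(\phi-\phi_\infty)$. Outside the body $y$ is the constant
$\alpha_{ext}GM$. In all our applications $\|A\||\phi_\infty|<10^{-4}$, so
we may centre the interval and the mean in eq.~(\ref{curv}) on $\phi_\infty$.
The field equation $\nabla^2\phi=4\pi G\rho\mu'$ becomes
\begin{equation}
\partial_r^2y=-4\pi G\rho\,\big(r\,a_0+\langle-\mu''\rangle\,y\big),
\qquad a_0=-\mu'(\phi_\infty), \label{ode}
\end{equation}
with $|a_0|\le0.005+1.22B_X|\phi_\infty|$. Choose lengths $h$ and $r_1$ with
\begin{equation}
h>\max\left\{0.005\,GM,\;
\frac{R}{0.18}\left(\frac{0.005}{B}+1.22|\phi_\infty|\right)\right\},
\qquad r_1\ge115\sqrt B\,h . \label{h}
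\end{equation}
Wherever $r\ge r_1$ and $|y|\le h$ we have
$\|A\||\phi-\phi_\infty|\le9.2/115=0.08$, so that eq.~(\ref{curv}) applies.

We claim that $|y|<h$ for all $r\ge r_1$. This is true outside the body. If
it fails inside, let $r_0\ge r_1$ be the largest radius with $|y|=h$. We may
take $y(r_0)=-h$, since the other case follows by reversing the signs of $y$
and $a_0$. Put $\chi=y+h>0$ for $r>r_0$ and $\chi=0$ otherwise. Partial
integration and eq.~(\ref{ode}) give
\begin{equation}
S=\int_{r_0}^Rdr\;4\pi G\rho\,\chi\,
\big[\,r\,a_0+\langle-\mu''\rangle\,y+\mu''\,(y+h)\big].
\end{equation}
For $-h<y\le0$ the last two terms in the bracket add up to at most
$-0.70B_Xh$. For $0<y<h$ they add up to at most
$(1.22-2\times0.70)B_Xh=-0.18B_Xh$. By eq.~(\ref{h}),
$|ra_0|<0.18B_Xh$. The bracket is thus negative everywhere, which
contradicts stability and proves the claim. The argument is pointwise, so the
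composition may vary with $r$.

We conclude that $-\mu''\ge0.70B$ at all $r\ge r_1$, whatever happens in the
core. Now choose $r_1<r_a<r_b$ and a second perturbation. It vanishes for
$r<r_1$, equals $(1/r_1-1/r)/(1/r_1-1/r_a)$ up to $r_a$, equals $1$ up to
$r_b$, and equals $r_b/r$ beyond. For this $\delta\phi$ the condition
$S\ge0$ implies
\begin{equation}
B\le\frac{1}{0.70\,G\Delta M}\left(r_b+\frac{r_1r_a}{r_a-r_1}\right),
\label{stab}
\end{equation}
where $\Delta M$ is the mass between $r_a$ and $r_b$.

Compact bodies give the best limits, but their cores are small only if $B$ is
already known to be moderate. We therefore use three bodies in turn.
\begin{itemize}
\item The Earth has $GM=4.43\times10^{-6}$ km, $R=6371$ km and
$|\phi_\infty|\le0.005\,GM/R$.
\item The Sun has $GM=1.477$ km, $R=6.96\times10^5$ km and
$|\phi_\infty|<6\times10^{-11}$. Its density is below $160$ g\,cm$^{-3}$,
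and $60\%$ of its mass lies within $0.3R$ \cite{sun}.
\item The white dwarf companion of PSR J2222$-$0137 has
$M=1.319(4)M_\odot$ \cite{psr}, so that $GM=1.95$ km. Differences of the
galactic potential give $|\phi_\infty|<5\times10^{-9}$. For a star of this
mass we use $2000\ {\rm km}\le R\le2800$ km and
$\rho\le2\times10^9$ g\,cm$^{-3}$ \cite{alt}. It is less centrally condensed
than an $n=3$ polytrope, which has a tenth of its mass outside $R/2$
\cite{cha}.
\end{itemize}
In each row of the next table, $r_1$ satisfies eq.~(\ref{h}) for every $B$
between the new and the old limit. Equation (\ref{stab}) then excludes this
whole range. Lengths are in km, and the entries for $G\Delta M$ are lower
limits.
\begin{center}
\small
\begin{tabular}{l|c|cccc|c}
body & old limit & $r_1$ & $r_a$ & $r_b$ & $G\Delta M$ & new limit\\ \hline
Earth & $10^{12}$ & 20 & 500 & 6371 & $4.4\times10^{-6}$ & $2.1\times10^9$\\
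Sun & $2.1\times10^9$ & $4\times10^4$ & $7\times10^4$ & $2.1\times10^5$ &
0.70 & $6.2\times10^5$\\
Sun & $6.2\times10^5$ & 3800 & $1.5\times10^4$ & $2.1\times10^5$ &
0.88 & $3.5\times10^5$\\
dwarf & $3.5\times10^5$ & 680 & 1000 & 2800 & 0.19 & $3.8\times10^4$\\
dwarf & $3.8\times10^4$ & 225 & 340 & 2800 & 1.70 & $3000$
\end{tabular}
\end{center}
The starting value follows from (i). Inserting the results into
eq.~(\ref{cs}), we arrive at
\begin{equation}
|\delta\alpha|\lesssim7\times10^{-11}\quad\mbox{(Sun)},\qquad
|\delta\alpha|\lesssim7\times10^{-12}\quad\mbox{(white dwarf)}. \label{b2}
\end{equation}
These bounds hold for any flavour structure and any cancellations within the
range (i). They lie two and three orders of magnitude below the estimate of
ref.~\cite{kps}, and three and four orders below its update with the Cassini
limit. As a by-product we find $|A_{ds}|<260$. For the canonically normalized
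field this limits the $\bar ds\,\phi$ Yukawa coupling to
$\sqrt{4\pi Gm_dm_s}\,|A_{ds}|<2\times10^{-18}$, without supposing that the
field is dark matter.

Assumption (iii) deserves a comment. For ordinary materials it is the usual
reading of the Cassini and free fall experiments \cite{cas,will}. For the
Earth and the Sun there is an independent check. The curvature of $\mu$ gives
an orbiting body the potential $-\frac12B_X\alpha_{ext}^2(GM/r)^2$, which
acts like a post-Newtonian parameter
$\beta_{PPN}-1=-\frac12B_X\alpha_{ext}^2$. The precessions of Mercury and
LAGEOS II \cite{will,lag} require $|\beta_{PPN}-1|\ll1$. This enforces
$|\alpha_{ext}|<0.005$ for $B>10^5$, and hence in the first three rows of the
table. For the white dwarf, the absence of dipole radiation limits the
difference between its charge and that of the pulsar to about $0.005$
\cite{psr}. There we have to assume that two bodies whose compactness differs
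by a factor of several hundred do not carry large and accidentally equal
charges. The solar bound does not use this assumption.

Neutron stars may allow a further step. If the pulsar limit $B\lesssim4.5$
for universal couplings \cite{fre} could be carried over, eq.~(\ref{cs})
would give about $3\times10^{-13}$ for small $z_l$. This requires the weights
$w$ in dense matter, and we do not claim it as a bound.

Our results refer to the interaction (\ref{lag}). The bound (\ref{b1}) uses
only its first derivative, so it also holds for nonlinear mass functions. The
bounds (\ref{b2}) use linearity. Explicit $\phi^2$ couplings of gravitational
strength shift $\mu''$ by an amount of order one and do not matter, but
couplings thousands of times larger could cancel $B$. A direct coupling of
$\phi$ to a new $\Delta S=2$ operator of scale $\Lambda_{new}$ would add a
term of order $(1\ {\rm GeV}/\Lambda_{new})^2$ or less to $\delta\alpha$.
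This is negligible for $\Lambda_{new}\gg10^9$ GeV, and in particular at the
string scale. For such an operator at a low scale we do not improve on
ref.~\cite{kps}.

We finally turn to CPT. Its conservation was shown in ref.~\cite{kps} with a
CP conserving two state hamiltonian. For constant $\phi$, eq.~(\ref{lag})
defines a local and Lorentz invariant theory, so the conclusion extends to
complex $A$, with CP violation and decays included. A gradient of $\phi$
enters through the position dependent rotation to the mass basis. On the
Earth it gives energies of order $\|A\||\nabla\phi|\lesssim10^{-31}$ GeV, far
below the limit of a few times $10^{-19}$ GeV on the
$K^0-\overline{K^0}$ mass difference \cite{cplear}. Neutrino masses have no
appreciable effect on the mass of ordinary matter, so our method leaves the
conclusions of ref.~\cite{kps} on the neutrino sector unchanged.

In summary, a dilaton coupled to the quark masses distinguishes $K_L$ from
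$K_S$ only in proportion to their mass splitting. Free fall limits the
difference of their couplings to $3\times10^{-18}$ if the quark couplings are
flavour diagonal and do not cancel. When flavour changing couplings and
cancellations are admitted, stellar stability still limits it to
$7\times10^{-12}$ under the assumptions stated. The unknown background
potential enters neither result.

\end{document}
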